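\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Definability and the consistency strength hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Natural theories appear to be pre-well-ordered by consistency strength, but ``natural'' has no mathematical definition. We prove this statement for a precisely defined class of theories: those given by a sentence that is definable from implication and reflection.

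First, we consider the Lindenbaum algebra of $\PA$, or of any sound recursively axiomatized extension, together with its uniform reflection operators. We show that a sentence is fixed by every automorphism of this structure only if it is built from $\bot$ by connectives and reflection. The same holds when only the first $N$ operators are retained. In particular, this determines the definable elements of the Magari algebra of $\PA$.

Second, we deduce that the definable theories are pre-well-ordered by ordinary consistency strength, that this ordering agrees with inclusion of $\Pi_1$ theorems, and that its order type is $\varepsilon_0$. Thus Beklemishev's notation system for $\varepsilon_0$ has a characterization that mentions neither syntax nor ordinal notations.
\end{abstract}

\maketitle

\section{Introduction}

The theories that logicians study seem to be pre-well-ordered by consistency strength, although theories in general are not. The usual counterexamples are dismissed as unnatural, since they depend on G\"odel numbers, on the order in which proofs appear, or on contrived ordinal notations. Can this dismissal be turned into a theorem? Is a theory that can be specified \emph{without} such devices bound to fall into line?

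Walsh \cite{walsh-char} approaches the pre-well-ordering phenomenon by changing the ordering. He shows that $\Pi^1_1$ analogues of consistency strength and of inclusion of $\Pi_1$ theorems, taken with an oracle for $\Sigma^1_1$ truths, both agree with the ordering by proof-theoretic ordinals. These analogues do not distinguish $T$ from $T+\Con(T)$. As he points out, the ordinal measures that do make this distinction depend on a choice of notations.

In this paper we keep the original orderings and characterize a class of theories instead. Our first theorem determines which theories are definable in terms of implication and reflection. Our second theorem describes how they are ordered.

\subsection{The Definable Theories}

Throughout, $T$ is a sound, elementarily axiomatized extension of $\PA$ in the language of arithmetic. We write $[n]\varphi$ for the usual formalization of ``$\varphi$ is provable from $T$ and a true $\Pi_n$ sentence,'' with $[0]$ being ordinary provability. We write $\dia{n}\varphi$ for $\neg[n]\neg\varphi$. So $\dia{0}\varphi$ is $\Con(T+\varphi)$, and $\dia{n}\varphi$ expresses uniform $\Sigma_n$ reflection for $T+\varphi$.

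\begin{definition}
Let $1\leq N\leq\omega$. The structure $\M_N$ is the Boolean algebra of sentences modulo $T$-provable equivalence, together with the operators $[n]$ for $n<N$. A \emph{closed term} is an expression built from $\bot$ by Boolean connectives and these operators.
\end{definition}

$\M_1$ is the \emph{Magari algebra} of $T$, and $\M_\omega$ is its \emph{graded provability algebra} \cite{bek04}. These structures remember what implies what, and they remember reflection. They forget how sentences and proofs are written down.

Every closed term is definable in $\M_N$. One might expect much more to be definable, since a definition may quantify over all sentences, and the first-order theory of $\M_1$ is already undecidable \cite{shav-undec}. Our first theorem says that nothing more is definable, in first-order logic or in any other logic that respects isomorphism. Call an automorphism \emph{recursive} if a recursive map on sentences induces it.

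\begin{theorem}\label{main}
For every sentence $\psi$, the following are equivalent:
\begin{enumerate}
\item $\psi$ is $T$-provably equivalent to a closed term.
\item $\psi$ is first-order definable in $\M_N$ without parameters.
\item $\psi$ is fixed by every automorphism of $\M_N$.
\item $\psi$ is fixed by every recursive automorphism of $\M_N$.
\end{enumerate}
\end{theorem}

When these conditions hold, we call the sentence $\psi$ and the theory $T+\psi$ \emph{definable}.

\subsection{The Ordering of Definable Theories}

Let's recall the two standard ways of comparing theories.

\begin{definition}
We write $\varphi\leq_{\Con}\psi$ if $T\vdash\Con(T+\psi)\to\Con(T+\varphi)$. We write $\varphi\subseteq_{\Pi_1}\psi$ if $T+\psi$ proves every $\Pi_1$ theorem of $T+\varphi$.
\end{definition}

For $T=\PA$ these are the orderings that motivate \cite{walsh-char}. In general they disagree, and neither is pre-linear or pre-well-founded. Put $\omega_0=1$ and $\omega_{n+1}=\omega^{\omega_n}$. Let $\Lambda=\omega_N$ if $N$ is finite, and let $\Lambda=\varepsilon_0$ if $N=\omega$.

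\begin{theorem}\label{order}
There is a map $o$ from the definable sentences consistent with $T$ onto $\Lambda$ such that
$$\varphi\subseteq_{\Pi_1}\psi\iff o(\varphi)\leq o(\psi)\iff\varphi\leq_{\Con}\psi.$$
Moreover, $o(\varphi)<o(\psi)$ if and only if $T+\psi\vdash\Con(T+\varphi)$.
\end{theorem}

So the consistent definable theories are pre-well-ordered by consistency strength. The ordinal $o(\varphi)$ is just the rank of $\varphi$ in this ordering, so it does not depend on a notation system.

\subsection{The Conceptual Framework}

The structure of the closed terms is well understood, through the work of Ignatiev \cite{ignatiev}, Beklemishev \cite{bek04, bek05}, and Icard \cite{icard}. In particular, it is known that they are pre-well-ordered by consistency strength. Beklemishev used them as a notation system for $\varepsilon_0$ in his analysis of $\PA$, and proposed this as an approach to the problem of canonical notations; see \cite{bek-pakh} for that problem. Pakhomov and Lazar \cite{pakh-lazar} have recently developed a reflection calculus for bar induction.

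Such results concern theories generated by specified operations. They leave open whether a more ingenious use of the same concepts would produce a theory that is out of line. Theorem \ref{main} says that this cannot happen for the arithmetical reflection operators. It also singles out the values of Beklemishev's notations abstractly: the algebra they generate is the set of fixed points of the automorphism group of $\M_\omega$.

There are other approaches to the pre-well-ordering phenomenon; see \cite{walsh-hier} for a survey and \cite{hamkins} for a dissent. Pakhomov and Walsh \cite{pakh-walsh} prove well-foundedness for the coarser ordering by $\Pi^1_1$ reflection. Montalb\'an and Walsh \cite{mont-walsh} study recursive monotone operators on sentences, but the hoped-for classification of those operators fails \cite{walsh-evit}.

The closest earlier work on the algebras themselves concerns $\M_1$. Shavrukov showed that the algebras of $\PA$ and $\mathsf{ZF}$ are not isomorphic \cite{shav-note}, a result strengthened in \cite{kolmakov}. He also constructed non-identity automorphisms \cite{shav-iso}. For open problems about these algebras, see \cite{bek-visser}. We know of no earlier determination of the definable elements, even for $N=1$.

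Three limits on our results should be noted. We classify single sentences over $T$, not infinitely axiomatized extensions. The proof uses full induction in $T$, so it does not apply to the weak base theories of \cite{bek04}. Finally, not every natural theory is definable. The ordinal $\Lambda$ is determined by the operators, not by $T$, and we will see that $\Con(\mathsf{ZFC})$ lies beyond their reach over $\PA$.

\subsection{Outline of the Paper}

The main task is to construct automorphisms. We enumerate all sentences twice, and let two players assert provable facts about the two enumerations. Whoever makes the first false assertion loses. Strategies in this game can be implemented by self-referential sentences. If no automorphism moves $\psi$, then $\psi$ has to obey whichever player can control it, and determinacy says that one of them can.

The back-and-forth use of self-reference descends from Pour-El and Kripke \cite{pourel} and from Shavrukov \cite{shav-iso}. We also use a simple form of Solovay's construction \cite{solovay}, and reflexive induction \cite{schmerl}.

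In \S\ref{terms} we collect some facts about closed terms. In \S\ref{games} we introduce the game and prove a dichotomy for sentences that no automorphism moves. In \S\ref{final} we derive the two main theorems and record a negative consequence.

\section{Iterated Reflection as a Notation System}\label{terms}

We fix $N$ for the rest of the paper. Implications between sentences are understood to be provable in $T$. We use the following standard facts; see \cite{bek05}.
\begin{itemize}
\item Each $[n]$ satisfies the derivability conditions and L\"ob's theorem.
\item $[n]\varphi$ is $\Sigma_{n+1}$ and implies $[n+1]\varphi$.
\item $T\vdash\forall x\big(\sigma(x)\to[n]\sigma(\dot x)\big)$ for every $\Sigma_{n+1}$ formula $\sigma$.
\end{itemize}
Since $T$ is sound, $\varphi$ is true whenever $[n]\varphi$ is true.

For $0<\gamma<\varepsilon_0$, write $\gamma=\gamma^-+\omega^{\ell\gamma}$, where $\omega^{\ell\gamma}$ is the last term of the Cantor normal form. Then $\ell\gamma<\gamma$. Put $\ell 0=0$. If $N=\omega$, let $\Lambda_m=\varepsilon_0$ for all $m$. Otherwise let $\Lambda_m=\omega_{N-m}$ for $m\leq N$ and $\Lambda_m=1$ for $m>N$. So $\Lambda_0=\Lambda$.

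For $\gamma<\Lambda_m$ we define closed terms $W_m(\gamma)$, which are Beklemishev's notations up to equivalence:
$$W_m(0):=\top,\qquad W_m(\gamma):=\dia{m}W_m(\gamma^-)\wedge W_{m+1}(\ell\gamma)\quad\text{for }\gamma>0.$$
For $\beta<\Lambda$ we put
$$A_\beta:=W_0(\beta)\wedge[0]\neg W_0(\beta).$$
Each $W_m(\gamma)$ is true. So each $A_\beta$ is consistent with $T$, by the second incompleteness theorem. The next lemma is well known.

\begin{lemma}\label{worms}
Let $m<N$ and $\gamma,\delta<\Lambda_m$.
\begin{enumerate}
\item If $\gamma>0$ and $m+1<N$, then $\dia{m}W_m(\gamma^-)\wedge\dia{m+1}W_{m+1}(\ell\gamma)$ implies $\dia{m}W_m(\gamma)$.
\item If $\gamma<\delta$, then $W_m(\delta)$ and $\dia{m}W_m(\delta)$ each imply $\dia{m}W_m(\gamma)$.
\item $A_\beta$ implies $\dia{m}W_m(\gamma)$ if $\gamma<\ell^m\beta$, and implies its negation otherwise. In particular, distinct $A_\beta$ are incompatible.
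\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the first conjunct is $\Pi_{m+1}$, so it implies its own $(m+1)$-provability. We obtain $\dia{m+1}W_m(\gamma)$, and hence $\dia{m}W_m(\gamma)$.

For (2), it suffices to treat $W_m(\delta)$, since $\dia m\dia m\varphi$ implies $\dia m\varphi$. We use induction on $\delta$, for all $m$ at once. As $W_m(\delta)$ implies $\dia{m}W_m(\delta^-)$, the case $\gamma\leq\delta^-$ follows. Otherwise $\gamma=\delta^-+\omega^{\xi_1}+\dots+\omega^{\xi_j}$ with $\ell\delta>\xi_1\geq\dots\geq\xi_j$. By the induction hypothesis, $W_m(\delta)$ implies each $\dia{m+1}W_{m+1}(\xi_i)$. Now apply (1) $j$ times.

For (3), induction on $m$ using (1) shows that $A_\beta$ implies $W_m(\ell^m\beta)\wedge[m]\neg W_m(\ell^m\beta)$. Now apply (2).
\end{proof}

For a finite set $\Phi$ of sentences, let
$$R^n_\Phi:=\bigwedge_{\varphi\in\Phi}\big([n]\varphi\to\varphi\big).$$
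Note that $R^n_\Phi$ implies $R^j_\Phi$ for $j\leq n$.

\begin{lemma}\label{chain}
Let $k=|\Phi|$. Suppose that each of $d_0,\dots,d_k$ implies $d$, and that $d_{j+1}$ implies $\dia{n}d_j$ for $j<k$. Then $\dia{n}d_k$ implies $\dia{n}(d\wedge R^n_\Phi)$.
\end{lemma}

\begin{proof}
Treat the sentences as propositional variables, and take a transitive Kripke model in which the assumed implications hold everywhere. A node satisfying $\dia{n}d_k$ sees a chain of $k+1$ nodes satisfying $d$. If $[n]\varphi\to\varphi$ fails at one of them, then $\varphi$ holds at all later ones. So $R^n_\Phi$ holds somewhere on the chain. The lemma follows from the completeness of $\mathsf{K4}$, whose axioms and rules hold for $[n]$.
\end{proof}

\section{Automorphisms from Games}\label{games}

Call a sentence \emph{invariant} if every recursive automorphism of $\M_N$ fixes it. The invariant sentences form a subalgebra of $\M_N$. In this section we prove the dichotomy from which our results about them follow. Its statement requires two pieces of apparatus.

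\subsection{Triggers}

We take $\Sigma_1$ sentences in the form $\exists y\,\delta(y)$ with $\delta$ elementary. A \emph{witness} is a number satisfying $\delta$. A trigger is a $\Sigma_1$ event that never happens, but that could consistently happen before any other such event.

\begin{lemma}\label{trigger}
Let $(b_v)$ be a primitive recursive family of sentences, each consistent with $T$. There is a primitive recursive relation ``the trigger fires at $s$ with value $v$'' with the following properties. Let $F(v,\sigma)$ say that the trigger fires with value $v$ at some $s$ such that $\sigma$ has no witness $\leq s$. Let
$$S_v:=T+\{F(v,\sigma)\mid\sigma\text{ is a false $\Sigma_1$ sentence}\}.$$
\begin{enumerate}
\item The trigger never fires.
\item $T$ proves that it fires at most once, and that $[0]\neg b_v$ holds if it fires with value $v$.
\item Any finitely many of the added axioms of $S_v$ follow from one of them.
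\item $S_v+b_v$ is consistent for each $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the diagonal lemma. The trigger fires at the least $s$ that is a $T$-proof of a sentence $F(v,\sigma)\to\neg b_v$, where $\sigma$ has no witness $\leq s$. Its value is $v$.

If this happens, then $F(v,\sigma)$ is a true $\Sigma_1$ sentence, so $T\vdash\neg b_v$. This gives (1), and formalizing it gives (2). For (3), take the disjunction of the matrices of the finitely many false sentences. If (4) failed, then by (3) $T$ would prove $F(v,\sigma)\to\neg b_v$ for some false $\sigma$, and the trigger would fire.
\end{proof}

\subsection{The Game}

There are two players, $0$ and $1$. A \emph{signal} is a triple $(m,\sigma,i)$, where $m<\omega$, $\sigma$ is a $\Sigma_{m+1}$ sentence, and $i\in\{0,1\}$. Its \emph{level} is $m$ and its \emph{owner} is $i$. \emph{Formulas} are built from signals and $\bot$ by connectives and the operators $[m]$ for $m<N$. So the closed terms are the formulas without signals.

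An \emph{event} is a signal or a formula $[m]\varphi$. The level of $[m]\varphi$ is $m$. Every formula is a Boolean combination of events. An \emph{arena} is a finite set of events that contains every event occurring in any of its members. A formula is \emph{over} an arena if all the events occurring in it belong to the arena.

A \emph{move} of player $k$ is a pair $(e,k)$, where $e$ is either a signal owned by $k$ or an event $[m]\varphi$. The move \emph{records} $e$, and its level is that of $e$. In the second case we say that $k$ \emph{asserts} $\varphi$.

\begin{definition}
A \emph{game} is a triple $(E,w,\eta)$, where:
\begin{itemize}
\item $E$ is an arena;
\item $w$ is a list of level $0$ moves that record distinct events of $E$;
\item $\eta=(\eta_0,\dots,\eta_d)$ is a list of formulas over $E$, called \emph{hypotheses}.
\end{itemize}
If there are no hypotheses, we write $(E,w)$.
\end{definition}

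Let $M$ be the maximum of $0$, of $d$ (if there are hypotheses), and of the levels in $E$. A \emph{play} consists of $w$ followed by \emph{phases} $0,\dots,M$. Phase $m$ is a list of level $m$ moves. A move is \emph{legal} if it records an event of $E$ that has not yet been recorded. An event is \emph{true} in the play if it is recorded, and this gives a truth value to every formula over $E$.

The \emph{ledger} of a play is the following list:
\begin{quote}
the assertions in $w$; then $\eta_0$; then the assertions of phase $0$; then $\eta_1$; then the assertions of phase $1$; and so on.
\end{quote}
Hypotheses that are not present are skipped. If the first false entry of the ledger is an assertion, then its author is \emph{at fault}. Otherwise nobody is at fault. Thus a false hypothesis excuses everything after it.

Let $\theta$ be a formula over $E$. Player $k$ \emph{achieves} $\theta$ if either $1-k$ is at fault, or nobody is at fault and $\theta$ is true. So $k$ achieves $\theta$ exactly when $1-k$ does not achieve $\neg\theta$.

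A \emph{state} $(m,u)$ consists of the current phase $m$ and the moves $u$ made so far.

\begin{definition}\label{force}
Player $k$ \emph{can force} $\theta$ from $(M+1,u)$ if $k$ achieves $\theta$ in $u$. For $m\leq M$, player $k$ can force $\theta$ from $(m,u)$ if one of the following holds:
\begin{enumerate}
\item[(i)] $k$ can force $\theta$ from $(m,u^\frown\mu)$ for some legal level $m$ move $\mu$ of $k$;
\item[(ii)] $k$ can force $\theta$ from $(m+1,u)$, and also from $(m,u^\frown\mu)$ for every legal level $m$ move $\mu$ of $1-k$.
\end{enumerate}
In case (ii) the state is \emph{settled}. Player $k$ can force $\theta$ in the game if $k$ can force it from $(0,w)$.
\end{definition}

In other words, $k$ has a strategy for achieving $\theta$ when the turns go as follows. Player $k$ makes any number of moves. The opponent then either ends the phase or makes one move, and the turn returns to $k$. The relation ``can force'' is primitive recursive, and the next lemma is provable in $\PA$.

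\begin{lemma}\label{det}
If $k$ cannot force $\theta$ from a state, then $1-k$ can force $\neg\theta$ from it. If $k$ can force $\theta$ from a state, then the state extends to a play in which $k$ achieves $\theta$.
\end{lemma}

\begin{proof}
We use backward induction. The case $m=M+1$ is clear. Suppose that (i) and (ii) both fail for $k$. Since (i) fails, $1-k$ can force $\neg\theta$ after every move of $k$. Since (ii) fails, $1-k$ can force $\neg\theta$ either from $(m+1,u)$ or after some move of $1-k$. These alternatives give (ii) and (i), respectively, for $1-k$.

For the second statement, make the move given by (i), or end the phase if (ii) holds.
\end{proof}

\subsection{The Dichotomy}

Let $\psi$ be a $\Sigma_{r+1}$ sentence and let $p$ be the signal $(r,\psi,0)$. A \emph{$p$-formula} is a Boolean combination of $p$ and closed terms. Given a $p$-formula $\theta$, we write $\theta(\psi)$ for the sentence obtained by putting $\psi$ for $p$. We also write $\theta_0:=\theta$ and $\theta_1:=\neg\theta$.

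\begin{theorem}\label{dich}
Suppose that $\psi$ is invariant. Fix a trigger, a false $\Sigma_1$ sentence $\sigma_0$, a $p$-formula $\theta$, and $d<N$. Suppose that we are given, primitive recursively in $v$, a list of $p$-formulas $\eta_v=(\eta_{v,0},\dots,\eta_{v,d})$ and an arena $C_v$ of closed terms. Assume that $\theta$ and $\eta_v$ are over $C_v\cup\{p\}$, and that for each $m\leq d$,
$$T\vdash\forall v\big(F(v,\sigma_0)\to[m]\eta_{v,m}(\psi)\big).$$
Then there are $E$ and $w$, independent of $v$, with $p\in E$ and with the following property. For each $v$ there are a finite $\Phi$ and an $n<N$ such that, if player $k$ can force $\theta_k$ in
$$G_v:=(E\cup C_v,\,w,\,\eta_v),$$
then $S_v$ proves that each of the following implies $\theta_k(\psi)$:
\begin{enumerate}
\item $\neg\eta_{v,0}(\psi)$;
\item $\neg\eta_{v,m}(\psi)\wedge R^{m-1}_\Phi$, for $0<m\leq d$;
\item $R^n_\Phi$.
\end{enumerate}
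\end{theorem}

By Lemma \ref{det}, for each $v$ at least one player $k$ can force $\theta_k$ in $G_v$. When we do not specify $C_v$, we mean the smallest suitable arena.

The proof occupies the rest of this section. We will try to build an automorphism that moves $\psi$, and read off the conclusion from the way the attempt fails.

\subsection{The Construction}

Put $p':=(r,\psi,1)$ and $\chi:=(p\leftrightarrow p')$. The construction has a \emph{common part}, which may at some stage \emph{split} into two plays, called \emph{side $0$} and \emph{side $1$}. Let $\Split$ be the $\Sigma_1$ sentence saying that it splits. For an event $e$ of level $m$, let $\Rec_i(e)$ say that it splits and that $e$ is recorded on side $i$ by the end of phase $m$.

We define two translations $\varphi\mapsto\varphi^0$ and $\varphi\mapsto\varphi^1$ of formulas into sentences. Both commute with the connectives and with each $[m]$. For a signal $e=(m,\sigma,j)$, we put
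$$e^j:=\sigma,\qquad e^{1-j}:=(\neg\Split\wedge\sigma)\vee\Rec_{1-j}(e).$$
The construction will refer to these translations. This is an ordinary use of diagonalization.\footnote{From any formula purporting to define the graph of the translations, the description below produces $\Split$ and $\Rec_i(e)$ primitive recursively. Substitute a formula defining the resulting translation function, with its own G\"odel number as parameter.}

A move $(e,i)$ of level $m$ is \emph{warranted} if $e^i$ holds. This is a $\Sigma_{m+1}$ condition on the move, so we may write it as $\exists y\,\pi(y)$ with $\pi$ in $\Pi_m$ and speak of its witnesses. At level $0$ a witness is either a $T$-proof or a witness to a $\Sigma_1$ sentence.

\subsubsection{The common part}

Call $(E,w)$ \emph{balanced} if each player can force $\top$ in it. Call it \emph{frozen} if $w$ records $[0]\chi$. We maintain a balanced pair $(E,w)$, starting with the empty arena and the empty list. At stage $s$, if there has been no split, we proceed as follows. On side $i$, let $k$ denote the player $1-i$.

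\begin{enumerate}
\item[(A)] Suppose that $(E,w)$ is frozen, the trigger fires at $s$ with value $v$, and $\sigma_0$ has no witness $\leq s$. Then we split. If $k$ can force $\theta_k$ in $(E\cup C_v,w,\eta_v)$, side $i$ receives this game and the goal $\theta_k$. Otherwise it receives $(E,w)$ and the goal $\top$.

\item[(B)] Suppose that (A) does not apply. If $(E,w)$ is frozen, let $E'=E$. If not, let $E'$ be the least arena containing $E$ and all events with codes $\leq s$. Form $w'$ by appending to $w$, in a fixed order, the level $0$ moves on events of $E'$ that have a witness $\leq s$, skipping events already recorded.

If $(E',w')$ is balanced, it replaces $(E,w)$. If not, we split. In that case, if $k$ can force $\bot$ in $(E',w')$, side $i$ receives this game and the goal $\bot$. Otherwise it receives $(E,w)$ and the goal $\top$.
\end{enumerate}

After a split, player $1-i$ can force the goal of side $i$ in the game of side $i$.

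\subsubsection{The play on side $i$}

In phase $m$, player $1-i$ makes the least move given by Definition \ref{force}(i), repeatedly, until the state is settled. If player $i$ then has a legal warranted move of level $m$, player $i$ makes the one with the least witness, breaking ties by codes, and we repeat. Otherwise the phase ends.

For each $m$, $\PA$ proves that phases $0,\dots,m$ end, since the arena is finite. It also proves that $1-i$ can force the goal from every state reached in them. This is where we need full induction.

Note that ``$u$ is an initial segment of the play on side $i$ ending in phase $m$'' is $\Sigma_{m+1}$. Indeed, the choice of a least witness at a level $\leq m$ is $\Sigma_{m+1}$, and the end of an earlier phase is $\Pi_m$.

\subsection{The Verification}

The key point is that every recorded assertion really is provable, whichever player made it.

For $m<N$, let $K_m$ be the following sentence: for all $\varphi$ and $i$, if $[m]\varphi$ is recorded in the common list or on side $i$, then $[m]\varphi^i$.

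\begin{lemma}\label{faithful}
$T$ proves each $K_m$. Moreover, for each $\varphi$ and $i$, $T$ proves:
\begin{enumerate}
\item[$(*)$] If there is a split and $\varphi$ is over the arena of side $i$, then $\varphi^i$ holds if and only if $\varphi$ is true in the play on side $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ say that $T$ proves every $K_m$. For each $m$ we will give a $T$-proof of $K\to K_m$. These proofs are primitive recursive in $m$, verifiably in $\PA$. It follows that $T\vdash[0]K\to K$. By L\"ob's theorem $T\vdash K$, and hence $T\vdash K_m$.

\textbf{We reason in $T+K$.} We begin with three claims about what $T$ proves.

\begin{claim}[1]
$T$ proves each instance of $(*)$.
\end{claim}

It suffices to consider an event $e$ of the arena. For a signal owned by $1-i$, the equivalence is the definition of $e^i$. Suppose that $e$ is a signal owned by $i$ or has the form $[j]\varphi$. If $e^i$ holds, then $(e,i)$ is warranted, so $e$ is recorded before its phase ends. Conversely, a signal owned by $i$ is recorded only when warranted, and for $[j]\varphi$ the converse is given by $K_j$.

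\begin{claim}[2]
If $\varphi$ is over an arena reached in the common part, then $T\vdash\neg\Split\to(\varphi^0\leftrightarrow\varphi^1)$.
\end{claim}

We use induction on $\varphi$. Signals and connectives are immediate.

Consider $[0]\varphi$. By $\Sigma_1$-completeness, $T$ proves that this event enters the common arena. So $T$ proves that, if there is no split and either $[0]\varphi^0$ or $[0]\varphi^1$ holds, then $[0]\varphi$ is eventually recorded in the common list. By $K_0$, both then hold.

Consider $[j]\varphi$ with $j\geq1$. The $\Pi_1$ sentence $\neg\Split$ implies $[j]\neg\Split$. By the induction hypothesis it therefore implies $[j](\varphi^0\leftrightarrow\varphi^1)$, which suffices.

\begin{claim}[3]
For each list $L$ of ledger entries and each $i$, $T$ proves the following. Suppose that there is a split and that $L$ is an initial segment of the ledger on side $i$. If the $i$-translations of the hypotheses and of player $i$'s assertions in $L$ hold, then the $i$-translations of all entries of $L$ hold.
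\end{claim}

Choose $j$ bounding the phases of the entries of $L$ and the levels of all events occurring in them. The following argument is available in $T$. When phase $j$ ends, $L$ and the truth values of its entries are fixed, and $1-i$ can still force the goal. By Lemma \ref{det} there is a completion of the play in which $1-i$ is not at fault. So the first false entry of $L$, if there is one, is not an assertion of $1-i$. Now apply Claim (1).

We can now prove $K_m$. First suppose that $[0]\varphi$ is recorded in a common list $w$, and fix $i$. Let $L$ be the list of assertions in $w$. Player $i$'s assertions in $L$ are warranted, so their $i$-translations are provable. Also, $T$ proves that $L$ is an initial segment of both ledgers if there is a split. By Claim (3), $T\vdash\Split\to\varphi^i$. Since the move recording $[0]\varphi$ was warranted, $T$ proves $\varphi^0$ or $T$ proves $\varphi^1$. By Claim (2), $T\vdash\neg\Split\to\varphi^i$. So $[0]\varphi^i$.

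Next suppose that there is a split and that $[m]\varphi$ is recorded on side $i$. Let $L$ be the ledger up to and including this assertion. That $L$ is an initial segment of the ledger follows from a true $\Sigma_{m+1}$ statement, so it is $m$-provable. Player $i$'s assertions in $L$ are warranted and have level at most $m$, so their $i$-translations are $m$-provable.

If $L$ contains a hypothesis $\eta_{v,j}$, then $j\leq m$ and the split was by (A). So $F(v,\sigma_0)$ holds, whence $[j]\eta_{v,j}(\psi)$. Moreover $[0]\chi$ is in the common list, so $\chi^i$ is provable by the first case. Since $p^0$ and $(p')^1$ are both $\psi$, the equivalence $p^i\leftrightarrow\psi$ is provable. So $\eta_{v,j}^i$ is $m$-provable. Claim (3) now gives $[m]\varphi^i$.

\textbf{We return to external reasoning.} This proves the first statement of the lemma. Since $K$ is true, the second statement follows from Claim (1).
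\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
We examine what the construction does in the standard model.

\begin{claim}
There is no split.
\end{claim}

Case (A) never applies, since the trigger never fires. Suppose that we split by (B). Then some player $i$ cannot force $\top$ in $(E',w')$. By Lemma \ref{det}, $1-i$ can force $\bot$ there, so side $i$ receives the goal $\bot$. Thus player $i$ is at fault in the play on side $i$. By $(*)$, there is a warranted move $([m]\varphi,i)$ for which $\varphi^i$ is false. This contradicts the soundness of $T$.

\begin{claim}
The common pair is eventually frozen.
\end{claim}

Suppose not. Then every event enters the common arena. If $T\vdash\varphi^i$, then $[0]\varphi$ is eventually recorded, so $T\vdash\varphi^{1-i}$ by $K_0$. Thus the two translations are homomorphisms into $\M_N$ with the same kernel. Both are onto, since every $\Sigma_{m+1}$ sentence $\sigma$ is the $i$-translation of $(m,\sigma,i)$. So $\varphi^0\mapsto\varphi^1$ induces a recursive automorphism of $\M_N$.

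This automorphism sends $\psi=p^0$ to $p^1$. As $\psi$ is invariant and $(p')^1=\psi$, we get $T\vdash\chi^1$. Then $[0]\chi$ is eventually recorded, a contradiction.

After freezing, the arena is constant. So the common part reaches a final pair $(E,w)$, and $p\in E$. By $K_0$, $T$ proves both translations of each assertion in $w$. In particular, $T\vdash p^i\leftrightarrow\psi$ for both $i$.

Consider the finitely many level $0$ moves on events of $E$ that $w$ does not record. None of them is warranted. Let $\sigma$ be a false $\Sigma_1$ sentence whose witnesses are the witnesses for these moves together with the witnesses to $\sigma_0$. Now $T$ verifies the finitely many stages needed to reach $(E,w)$, and verifies that the trigger does not fire during them. So $T$ proves that, if $F(v,\sigma)$ holds, then the common pair remains $(E,w)$ until the trigger fires, and the construction then splits by (A). Hence $S_v$ proves that it splits in this way.

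Let $\Phi$ consist of $\varphi^0$ and $\varphi^1$ for all events $[m]\varphi$ in $E\cup C_v$. Let $n<N$ bound the levels of these events. Suppose that $k$ can force $\theta_k$ in $G_v$, and put $i=1-k$.

\textbf{We reason in $S_v$.} Side $i$ plays $G_v$, and $k$ achieves $\theta_k$. By $(*)$, the assertions in $w$ are true in this play. Each of the three conditions in the theorem ensures that $i$ is not at fault:
\begin{itemize}
\item Under (1), the entry $\eta_{v,0}$ is false, and only assertions in $w$ precede it.
\item Under (2), the entry $\eta_{v,m}$ is false. Player $i$'s earlier assertions are warranted and have level less than $m$, so they are true by $R^{m-1}_\Phi$.
\item Under (3), all of player $i$'s assertions are true.
\end{itemize}
So $\theta_k$ is true in the play. By $(*)$ we have $\theta_k^i$, which is equivalent to $\theta_k(\psi)$.
\end{proof}

\section{Definable Theories as Iterated Reflection}\label{final}

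We will prove Theorem \ref{main} by comparing an invariant sentence with the sentences $A_\beta$. First we show that it is determined by the set of $\beta$ for which $A_\beta$ implies it. Then we show that a closed term picks out the same set.

\subsection{The Atoms}

\begin{lemma}\label{locate}
Fix a trigger and a value $v$ such that $b_v$ is invariant. Then there is a $\beta<\Lambda$ such that $S_v\vdash[0]\neg W_0(\beta)$ and $S_v+b_v\vdash A_\beta$.
\end{lemma}

\begin{proof}
Let $\psi$ be a prenex equivalent of $b_v$. Recall that $S_v\vdash[0]\neg\psi$ and that $S_v+\psi$ is consistent. We will apply Theorem \ref{dich} three times, using the hypothesis $\top$ for all values other than $v$. By Lemma \ref{trigger}(3), a suitable $\sigma_0$ exists whenever $S_v\vdash[m]\eta_{v,m}(\psi)$ for all $m\leq d$.

Note that if $\eta_{v,0}=\neg p$ and $\theta=p$, then player $1$ cannot force $\theta_1$ in $G_v$. Otherwise, by condition (1), $S_v+\psi$ would prove $\neg\psi$. So in this situation player $0$ can force $p$.

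\begin{claim}
$S_v\vdash[0]\neg W_0(\beta)$ for some $\beta<\Lambda$.
\end{claim}

Apply the theorem with the single hypothesis $\neg p$ and with $\theta=p$. By condition (3), there is a $\Sigma_1$ axiom $t$ of $S_v$ such that $t\wedge R^n_\Phi$ implies $\psi$. Since $S_v$ proves $[0]t$ and $[0]\neg\psi$, it proves $[0]\neg R^n_\Phi$. Hence it proves $[0][n]\neg R^n_\Phi$.

By Lemma \ref{chain} with $d_j=W_n(j)$, the term $W_n(|\Phi|+1)$ implies $\dia{n}R^n_\Phi$. Choose $\beta<\Lambda$ with $\ell^n\beta=|\Phi|+1$. Then $W_0(\beta)$ implies $W_n(|\Phi|+1)$, and the claim follows.

Let $\beta_0$ be the least such $\beta$.

\begin{claim}
$S_v+W_0(\beta_0)$ is consistent.
\end{claim}

We define consistent theories $U_m$, starting with $U_0=S_v$, along with the least $\beta_m$ such that $U_m\vdash[m]\neg W_m(\beta_m)$. If $U_m+W_m(\beta_m)$ is consistent, we stop. Otherwise $\beta_m>0$, and we put
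$$U_{m+1}:=U_m+\{\dia{m}W_m(\gamma)\mid\gamma<\beta_m\}.$$
This is consistent by the minimality of $\beta_m$ and Lemma \ref{worms}(2). It proves $\dia{m}W_m(\beta_m^-)$ and refutes $W_m(\beta_m)$, so it refutes $W_{m+1}(\ell\beta_m)$. In particular $\ell\beta_m>0$, so $m+1<N$. By Lemma \ref{worms}(1), it also proves $[m+1]\neg W_{m+1}(\ell\beta_m)$. So $\beta_{m+1}$ exists and $\beta_{m+1}\leq\ell\beta_m<\beta_m$.

The process therefore stops at some $m$. Suppose for a contradiction that $m=j+1$, and put $\xi=\beta_m$. The theory $U_m$ refutes $W_m(\ell\beta_j)$ but not $W_m(\xi)$, so $\xi<\ell\beta_j$.

By compactness there are $\gamma<\beta_j$ and a conjunction $c$ of axioms added to $U_0$ in forming $U_j$ such that
$$S_v+c+\dia{j}W_j(\gamma)\vdash[m]\neg W_m(\xi).$$
Here $c$ is a closed term and is $\Pi_j$. Put
$$D:=\dia{j}W_j(\gamma)\wedge W_m(\xi).$$
Then $S_v\vdash[m]\neg(c\wedge D)$. Indeed, if $c\wedge\dia{j}W_j(\gamma)$ holds, this follows from the choice of $c$ and $\gamma$. If it fails, then its negation is a true $\Sigma_m$ sentence and so is $m$-provable.

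Apply the theorem with $\eta_{v,0}=\neg p$, with $\eta_{v,m}=\neg(c\wedge D)$, with $\top$ in between, and with $\theta=p$. By condition (2), there is a $\Sigma_1$ axiom $t$ of $S_v$ such that $t\wedge c\wedge D\wedge R^j_\Phi$ implies $\psi$. Since $U_m$ proves $[j]t$, $[j]c$, and $[j]\neg\psi$, we have
$$U_m\vdash[j]\neg(D\wedge R^j_\Phi).$$
On the other hand, put $\gamma_l=\gamma+\omega^\xi\cdot(l+1)$ for $l<\omega$. Each $\gamma_l$ is less than $\beta_j$, because $\xi<\ell\beta_j$. Each $W_j(\gamma_l)$ implies $D$, and $W_j(\gamma_{l+1})$ implies $\dia{j}W_j(\gamma_l)$. Since $U_m$ contains every $\dia{j}W_j(\gamma_l)$, Lemma \ref{chain} gives $U_m\vdash\dia{j}(D\wedge R^j_\Phi)$. This contradicts the consistency of $U_m$, and proves the claim.

Finally, apply the theorem with the single hypothesis $\neg(p\vee W_0(\beta_0))$ and with $\theta=W_0(\beta_0)$. By condition (1), the theory $S_v+(\psi\vee W_0(\beta_0))$ decides $W_0(\beta_0)$. By the second claim it does not refute it. So $S_v+\psi\vdash W_0(\beta_0)$, and hence $S_v+\psi\vdash A_{\beta_0}$.
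\end{proof}

\begin{lemma}\label{atoms}
Let $\psi$ be invariant.
\begin{enumerate}
\item Each $A_\beta$ decides $\psi$.
\item If every $A_\beta$ implies $\psi$, then $T\vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $b_0:=A_\beta\wedge\psi$ and $b_1:=A_\beta\wedge\neg\psi$ are both consistent with $T$. Both are invariant. Take a trigger for this pair. Since distinct $A_\gamma$ are incompatible, Lemma \ref{locate} shows that $S_0$ and $S_1$ both prove $[0]\neg W_0(\beta)$.

Apply Theorem \ref{dich} with $\theta=p$ and with the single hypothesis $\neg W_0(\beta)$ for both values. Then $G_0$ and $G_1$ are the same game. So there is one $k$ such that $S_0+W_0(\beta)$ and $S_1+W_0(\beta)$ both prove $\theta_k(\psi)$. But then $S_{1-k}+b_{1-k}$ is inconsistent, contrary to Lemma \ref{trigger}.

For (2), suppose that $T\nvdash\psi$, and take a trigger for the single sentence $\neg\psi$. By Lemma \ref{locate}, $\neg\psi$ is consistent with some $A_\beta$.
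\end{proof}

\subsection{From Atoms to Terms}

So far an invariant sentence could still be something like ``the least $n$ with $[0]^n\bot$ is even.'' To exclude this, we use the fact that $E$ and $w$ in Theorem \ref{dich} do not depend on $v$.

\begin{lemma}\label{pattern}
For each invariant $\psi$ there is a closed term $\lambda$ such that every $A_\beta$ implies $\psi\leftrightarrow\lambda$.
\end{lemma}

\begin{proof}
For a conjunction $\tau$ of copies of $\top$, let $W^\tau_m(\gamma)$ be defined like $W_m(\gamma)$ but with $\tau$ in place of $\top$. Take a trigger whose values are the triples $v=(\beta,\tau,C)$, where $\beta<\Lambda$ and $C$ is an arena of closed terms over which $W_0^\tau(\beta)$ lies. Let $b_v=W^\tau_0(\beta)$. Apply Theorem \ref{dich} with $\theta=p$, with $C_v=C$, and with the single hypothesis $\neg b_v$. We obtain $E$ and $w$.

The theory $S_v+b_v$ is consistent and proves $A_\beta$. So, by condition (1) and Lemma \ref{atoms}(1):
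\begin{enumerate}
\item[$(\dagger)$] If $k$ can force $\theta_k$ in $G_{(\beta,\tau,C)}$, then $A_\beta$ implies $\theta_k(\psi)$.
\end{enumerate}
Fix $\tau$ longer than every formula in $E$, and drop it from the notation. Then none of the events $c_{m,\delta}:=[m]\neg W_m(\delta)$ belongs to $E$. Let $M$ be the largest level in $E$.

We now replace these events with an ordinal counter. The auxiliary game $H(\beta)$ is played like $(E,w)$, with the following changes.
\begin{itemize}
\item There is a counter, which starts at $\beta$. In any phase, either player may move by \emph{lowering} it to a smaller ordinal.
\item When a phase ends, the counter $\gamma$ is replaced by $\ell\gamma$. Play ends once the phase number exceeds $M$ and the counter is $0$.
\item If there was no lowering, fault is determined by the assertions in $w$ alone. Otherwise, consider the assertions made before the last lowering. The author of the first false one is at fault. If none is false, the author of the last lowering is at fault.
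\end{itemize}
The counter in phase $m$ is less than $\Lambda_m$. All plays are finite, so Definition \ref{force} and Lemma \ref{det} apply, by well-founded recursion.

A state of this game is a triple $(m,\gamma,q)$. Here $\gamma$ is the counter, and $q$ specifies the moves made on $E$ together with the place and author of the last lowering, if any. There are only finitely many $q$. Let $X_m(\gamma)$ be the set of pairs $(k,q)$ such that $k$ can force $\theta_k$ from $(m,\gamma,q)$.

\begin{claim}
There are finite sets $\Gamma_m\subseteq\Lambda_m$ such that:
\begin{enumerate}
\item[(a)] $X_0(\beta)$ is determined by which of the inequalities $t<\ell^m\beta$ hold, for $m\leq M+1$ and $t\in\Gamma_m$;
\item[(b)] a player $k$ who can force $\theta_k$ can do so while lowering only to members of $\Gamma_m$ in phase $m$.
\end{enumerate}
\end{claim}

For $m>M$, put $\Gamma_m=\{0\}$. In these phases the truth values of all assertions are already fixed. Suppose that the counter is positive. If some assertion is false, then the opponent of the author of the first false one succeeds by lowering to $0$, and the author cannot succeed. If none is false, then whoever lowers last is at fault. So $k$ can force $\theta_k$ exactly when $k$ would achieve it with no further lowering. Thus $X_{M+1}(\gamma)$ depends only on whether $0<\gamma$.

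For $m\leq M$ and each pair $(k,q)$, put into $\Gamma_m$ the least $\gamma<\Lambda_m$ with $(k,q)\in X_m(\gamma)$ and the least with $(k,q)\notin X_m(\gamma)$, when these exist. This gives (b).

Now consider the recursion defining $X_m(\gamma)$. The effect of a lowering on $q$ does not depend on the new value of the counter. So the set $\{t\in\Gamma_m\mid t<\gamma\}$ determines whether $k$ has a lowering after which $k$ can force $\theta_k$. It also determines whether $k$ can force $\theta_k$ after every lowering by the opponent. By induction on the number of unrecorded events, $X_m(\gamma)$ is determined by this set and by $X_{m+1}(\ell\gamma)$. This gives (a).

For $m\geq N$ the inequalities in (a) are always false. For $m<N$, Lemma \ref{worms}(3) shows that $A_\beta$ decides $\dia{m}W_m(t)$ according to whether $t<\ell^m\beta$. So there is a closed term $\lambda$ such that $A_\beta$ implies $\lambda$ if player $0$ can force $p$ in $H(\beta)$, and $A_\beta$ implies $\neg\lambda$ otherwise. In the latter case player $1$ can force $\neg p$. By $(\dagger)$, the following claim completes the proof.

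\begin{claim}
If $k$ can force $\theta_k$ in $H(\beta)$, then $k$ can force $\theta_k$ in $G_{(\beta,\tau,C)}$ for some $C$.
\end{claim}

Choose a finite $j\leq N$ with $\beta<\omega_j$. Then the counter is $0$ in all phases from $j$ on. Let $C$ be the least arena containing the events of $W_0(\beta)$ and the events $c_{m,t}$ for $m<j$ and $t\in\Gamma_m$. Every member of $C$ has the form $c_{m,\delta}$.

Player $k$ simulates a play of $H(\beta)$, following a strategy as in (b). Moves on $E$ are copied. In phase $m$, with the counter at $\gamma$, the other moves are handled as follows.
\begin{itemize}
\item If the opponent records $c_{m,\delta}$ with $\delta<\gamma$, this counts as a lowering to $\delta$. If $\delta\geq\gamma$, the move is ignored.
\item When the strategy lowers to $t$, player $k$ records $c_{m,t}$. This is legal, since each $c_{m,\delta}$ recorded so far has $\delta\geq\gamma>t$.
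\item Before yielding the turn, $k$ records every remaining $c_{m,\delta}\in C$ with $\delta\geq\gamma$.
\end{itemize}
Let $x_m$ be the last value of the counter in phase $m$. Then $x_{m+1}\leq\ell x_m$, and an event $c_{m,\delta}\in C$ is true in the play exactly when $\delta\geq x_m$.

Suppose that $\delta\geq x_m$ and $W_m(\delta)$ is over $C$. We check by induction on $\delta$ that
$$W_m(\delta)\text{ is true in the play}\iff x_{m+l}=\ell^l\delta\text{ for all }l.$$
For $\delta=0$ both sides hold. For $\delta>0$, both sides imply $\delta^-<x_m$, so assume this. Then $x_{m+1}\leq\ell x_m\leq\ell\delta$, and $\ell x_m=\ell\delta$ only if $x_m=\delta$. The induction hypothesis for $W_{m+1}(\ell\delta)$ now gives the equivalence.

So an entry $\neg W_m(\delta)$ of the ledger is false exactly when $\delta$ is the value of the counter just after that entry and there is no later lowering. This applies also to the hypothesis $\neg W_0(\beta)$. If there is no lowering, the hypothesis is false, and fault depends on $w$ alone. Otherwise the first false entry of this form is the last lowering. In both cases the same player, if any, is at fault in the two games, and $p$ has the same truth value in both. So $k$ achieves $\theta_k$.
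\end{proof}

\subsection{The Main Theorems}

We can now prove Theorem \ref{main}, which we repeat in brief form.

\begin{theorem*}
The closed terms, the first-order definable elements, the elements fixed by all automorphisms, and the elements fixed by all recursive automorphisms of $\M_N$ coincide.
\end{theorem*}

\begin{proof}
Each class is clearly contained in the next. Suppose that $\psi$ is invariant, and take $\lambda$ as in Lemma \ref{pattern}. The sentence $\psi\leftrightarrow\lambda$ is invariant and follows from every $A_\beta$. By Lemma \ref{atoms}(2), $T$ proves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $\varphi$ be definable and consistent with $T$. By Lemma \ref{atoms}, there is a least $\beta$ such that $A_\beta$ implies $\varphi$. Put $o(\varphi)=\beta$. Since $o(A_\beta)=\beta$, the map is onto $\Lambda$.

Write $W$ for $W_0(\beta)$. The invariant sentence $\varphi\to(W\vee\dia{0}W)$ follows from every $A_\gamma$. For $\gamma<\beta$ this is because $A_\gamma$ refutes $\varphi$, and for $\gamma\geq\beta$ it is by Lemma \ref{worms}. So it is provable, and
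$$T\vdash A_\beta\to\varphi,\qquad T\vdash\varphi\to(W\vee\dia{0}W).$$
By L\"ob's theorem, $\dia{0}W$ implies $\dia{0}A_\beta$. Hence $\dia{0}\varphi$ is equivalent to $\dia{0}W$.

Next, $T+\varphi$ and $T+W$ have the same $\Pi_1$ theorems. Let $\pi$ be $\Pi_1$. If $W$ implies $\pi$, then so does $\dia{0}W$, and hence so does $\varphi$. Conversely, suppose that $\varphi$ implies $\pi$. Then $\neg\pi$ implies $[0]\neg W\to\neg W$. Since $\neg\pi$ implies $[0]\neg\pi$, L\"ob's theorem shows that $\neg\pi$ implies $[0]\neg W$, and therefore $\neg W$.

So it suffices to compare the terms $W_0(\beta)$. Let $\beta<\gamma$. By Lemma \ref{worms}(2), both $W_0(\gamma)$ and $\dia{0}W_0(\gamma)$ imply $\dia{0}W_0(\beta)$. This $\Pi_1$ sentence implies all $\Pi_1$ theorems of $T+W_0(\beta)$, and it is not itself such a theorem. Nor does it imply $\dia{0}W_0(\gamma)$, as $A_{\beta+1}$ shows. This proves the displayed equivalences in the theorem.

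Finally, $\Con(T+\varphi)$ is a $\Pi_1$ sentence equivalent to $\dia{0}W_0(o(\varphi))$. By Lemma \ref{worms} it follows from $W_0(\gamma)$ exactly when $o(\varphi)<\gamma$. This gives the last statement.
\end{proof}

\subsection{A Negative Result}

The ordinal $o(\varphi)$ measures consistency strength without notations. One might hope to continue in the same way through the higher stages of a Turing progression, by finding abstract definitions of those stages. This is impossible with the operators of $\M_N$.

\begin{proposition}
Let $\varphi$ be consistent with $T$. Some recursive automorphism of $\M_N$ moves $\varphi$ in each of the following cases:
\begin{enumerate}
\item $T+\varphi\vdash\Con(T+W_0(\beta))$ for every $\beta<\Lambda$;
\item $\varphi$ is $\Pi_1$, $T\nvdash\varphi$, and $T+\varphi\nvdash\Con(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise $\varphi$ is definable, and Theorem \ref{order} applies. In case (1), $o(\varphi)$ would exceed every $\beta<\Lambda$. In case (2), $o(\varphi)=0$, so $\varphi\subseteq_{\Pi_1}\top$ and $T\vdash\varphi$.
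\end{proof}

Take $T=\PA$. Case (2) shows that true Rosser sentences and the slow consistency statement of \cite{slow} cannot be defined from implication and reflection. Case (1) shows that the $\omega$th iterate of consistency cannot be defined from implication and consistency. It also shows that, if $\mathsf{ZFC}$ is consistent, then $\Con(\mathsf{ZFC})$ cannot be defined even from all the arithmetical reflection operators together. These operators determine an ordinal scale for consistency strength of length exactly $\varepsilon_0$.

\end{document}
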